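\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{font=\normalfont}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\rB}{\mathrm{B}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\rW}{\mathrm{W}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Itwo}{\mathrm{I}_2}
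\newcommand{\sigd}{\sigma_\delta}
\newcommand{\trid}{\triangle_\delta}
\newcommand{\rice}{\rho_{\mathrm{ice}}}
\newcommand{\tu}{\tilde{u}}
\newcommand{\tih}{\tilde{h}}
\newcommand{\ta}{\tilde{a}}
\newcommand{\tsig}{\tilde{\sigma}}
\newcommand{\hra}{\hookrightarrow}
\newcommand{\tnorm}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Id}{Id}

\title[Interaction of sea ice with a rigid body]{A direct approach to the interaction problem of sea ice with a rigid body}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a rigid body surrounded by sea ice that obeys Hibler's regularized viscous-plastic law. Binz, Brandt and Hieber proved that this problem is locally strongly well-posed in the $\rL^p$-$\rL^q$-setting. A short proof of their theorem is given. One explicit substitution fixes the domain and makes all boundary conditions homogeneous, after which the nonlinear terms are estimated pointwise. The argument also relaxes the condition $2/p+3/q<1$ to $2/p+2/q<1$.
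\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The motion of a rigid body in a viscous medium leads to a parabolic system on an unknown domain, coupled to Newton's laws for the body. Strong solutions were constructed e.g.\ by Takahashi \cite{Tak:03} and by Geissert, G\"otze and Hieber \cite{GGH:13} for incompressible fluids, and by Hieber and Murata \cite{HM:15} and by Haak, Maity, Takahashi and Tucsnak \cite{HMTT:19} for compressible ones.

For sea ice, the standard large-scale model is due to Hibler \cite{Hib:79}. Strong well-posedness of regularized versions was shown by Brandt, Disser, Haller-Dintelmann and Hieber \cite{BDHH:22}, by Liu, Thomas and Titi \cite{LTT:22} and by Brandt \cite{Bra:24b}. For the unregularized momentum equation, we refer to Denk, Gmeineder and Hieber \cite{DGH:25} and to Kukavica and Lin \cite{KL:26}. The interaction with a rigid body was analyzed by Binz, Brandt and Hieber \cite{BBH:24}, see also the thesis \cite{Bra:24a}. They obtained a unique local strong solution, and the purpose of this note is to give a simpler proof of their theorem.

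The proof in \cite{BBH:24} has three main ingredients. The domain is fixed by the flow of a vector field, following Inoue and Wakimoto \cite{IW:77}, which calls for estimates of the flow and its inverse in terms of the velocity of the body. The interface condition is built into the domain of an operator matrix and then removed by a similarity transform, which involves an inhomogeneous elliptic problem and the identification of a coupled trace space. The force on the body is estimated in fractional Sobolev spaces by a variant of Bergh's nonlinear complex interpolation theorem.

Our strategy needs none of these. First, we add the \emph{position} of the body to the unknowns and fix the domain by an explicit map that depends smoothly on these three real parameters. Second, we measure the ice velocity \emph{relative to the velocity of this map}. The relative velocity vanishes on the whole boundary, so the linear part is diagonal from the outset. Third, we regard all nonlinear terms as functions on $\rC^1$. The stress depends smoothly on the values of the unknowns and of their gradients, so one estimate in the supremum norm covers the coefficients, the lower order terms and the force on the body alike. This also explains why $2/p+2/q<1$ suffices. Apart from standard embeddings, the only result on parabolic equations that we quote is the linear theorem of Denk, Hieber and Pr\"uss \cite{DHP:07} on a fixed domain.

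The individual devices have predecessors. Changes of variables determined by the current position of the body are used in control theory, see e.g.\ Badra and Takahashi \cite{BT:14}, and the velocity relative to moving coordinates is familiar from arbitrary Lagrangian-Eulerian methods \cite{DGH:82}. The force on the body is treated as a lower order term in \cite{BBH:24} and, earlier, in the ``cascade'' system of \cite{HMTT:19}. The ellipticity computation in Lemma~\ref{lem:maxreg} is that of \cite[Section~4]{BDHH:22}, and the contraction argument goes back to Cl\'ement and Li \cite{CL:93} and Pr\"uss \cite{Pru:02}. Both are short, and we include them.

The article is arranged as follows. Section~\ref{sec:model} contains the model and the theorem, and Section~\ref{sec:transform} the substitution. In Section~\ref{sec:aux}, we state the linear theory and carry out the contraction argument. The theorem is proved in Section~\ref{sec:proof}.

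\section{The interaction problem and main result}\label{sec:model}

Let $\cO,\cB\subset\R^2$ be bounded domains of class $\rC^2$ with $\overline{\cB}\subset\cO$, so that the body $\cB$ has positive distance from $\partial\cO$. Initially, the ice occupies $\cD:=\cO\setminus\overline{\cB}$, and $\Gamma:=\partial\cB$ is the interface. As the result is local in time, there is no loss in taking $0<T<\infty$. We sum over repeated indices and write $y^\perp=(y_2,-y_1)^\T$, $(\nabla u)_{jl}=\partial_lu_j$, $(\dv\sigma)_i=\partial_k\sigma_{ik}$ and $E:K=E_{jl}K_{jl}$.

\subsection{Hibler's model}
The ice is described by its velocity $u$, mean thickness $h$ and compactness $a$. Given constants $e>1$ and $\delta,p^*,c>0$, set for $K\in\R^{2\times2}$
\[
\bS K:=e^{-2}(K+K^\T)+(1-e^{-2})\tr(K)\Itwo,\qquad \trid(K):=\sqrt{\delta+K:\bS K}.
\]
The bilinear form
\begin{equation}\label{eq:form}
E:\bS K=\tfrac12e^{-2}(E+E^\T):(K+K^\T)+(1-e^{-2})\tr(E)\tr(K)
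\end{equation}
is symmetric and positive semi-definite. Hence
\[
\sigd(K,h,a):=\frac{P(h,a)}{2}\left(\frac{\bS K}{\trid(K)}-\Itwo\right),\qquad\text{where } P(h,a):=p^*h\exp(-c(1-a)),
\]
is a smooth function. It depends on $K$ only through its symmetric part, and $\sigd(\nabla u,h,a)$ is the regularized stress of \cite{BDHH:22,BBH:24}.

The Coriolis force and the drag by wind and ocean, divided by the ice mass $\rice h$, are
\[
S_u(u,h):=c_{\mathrm{cor}}u^\perp+\frac{1}{\rice h}\bigl(\tau_{\mathrm{atm}}+\rho_{\mathrm{ocean}}C_{\mathrm{ocean}}|U_{\mathrm{ocean}}-u|R_{\mathrm{ocean}}(U_{\mathrm{ocean}}-u)\bigr).
\]
Here $\rice>0$, and all scalars, vectors and matrices other than $u$ and $h$ are constant. For a growth rate $f_{\mathrm{gr}}\in\rC^1_b([0,\infty))$ and $\kappa>0$, the thermodynamic sources are
\begin{align*}
S_h(h,a)&:=f_{\mathrm{gr}}(h/a)\,a+(1-a)f_{\mathrm{gr}}(0),\\
S_a(h,a)&:=\frac{\max\{f_{\mathrm{gr}}(0),0\}}{\kappa}(1-a)+\frac{a}{2h}\min\{S_h(h,a),0\}.
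\end{align*}
We only use that $S_u$, $S_h$ and $S_a$ are locally Lipschitz continuous on $\{h>0,\ a>0\}$. Finally, $g$ is the gravitational constant, $H(t,x)$ is the given sea surface height, and $d_h,d_a>0$ are diffusion constants.

\subsection{Coupling with the rigid body}
The body has mass $m_\cB>0$ and moment of inertia $J>0$, and its center of gravity starts at the origin. We collect its translational and angular velocity in $z=(\eta,\omega)\in\R^2\times\R$. Its position is
\[
s(t)=(x_c(t),\theta(t)):=\int_0^tz(t')\dd t'.
\]
With the rotation $Q(\theta)y:=y\cos\theta+y^\perp\sin\theta$, for which $\partial_\theta Q(\theta)y=(Q(\theta)y)^\perp$, we have
\[
\cB(t)=x_c(t)+Q(\theta(t))\cB,\qquad\Gamma(t)=\partial\cB(t),\qquad\cD(t)=\cO\setminus\overline{\cB(t)}.
\]
Let $\nu$ be the unit normal on $\partial\cD(t)$; the choice of orientation plays no role in the proof. For an external force $F$ and torque $N$, the interaction problem reads
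\begin{equation}\label{eq:system}
\left\{
\begin{aligned}
\partial_tu+u\cdot\nabla u&=\tfrac{1}{\rice h}\dv\sigd(\nabla u,h,a)+S_u(u,h)-g\nabla H&&\text{in }\cD(t),\\
\partial_th+\dv(uh)&=d_h\Delta h+S_h(h,a)&&\text{in }\cD(t),\\
\partial_ta+\dv(ua)&=d_a\Delta a+S_a(h,a)&&\text{in }\cD(t),\\
u&=\eta+\omega(x-x_c)^\perp&&\text{on }\Gamma(t),\\
u&=0&&\text{on }\partial\cO,\\
\partial_\nu h=\partial_\nu a&=0&&\text{on }\partial\cD(t),\\
m_\cB\eta'&=F-\textstyle\int_{\Gamma(t)}\sigd(\nabla u,h,a)\nu\dd S,\\
J\omega'&=N-\textstyle\int_{\Gamma(t)}(x-x_c)^\perp\cdot\sigd(\nabla u,h,a)\nu\dd S,\\
(u,h,a,\eta,\omega)(0)&=(u_0,h_0,a_0,\eta_0,\omega_0).
\end{aligned}
\right.
\end{equation}

\subsection{Main result}
Throughout, $p,q\in(1,\infty)$ satisfy
\begin{equation}\label{eq:pq}
\frac2p+\frac2q<1,
\end{equation}
and $\nabla H\in\rL^p(0,T;\rW^{1,q}(\cO)^2)$. By \cite[Theorem~III.4.10.2]{Ama:95} and \cite[Theorem~4.6.1]{Tri:78}, for $0<\tau\le T$,
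\begin{equation}\label{eq:emb}
\begin{gathered}
\rW^{1,p}(0,\tau;\rL^q(\cD))\cap\rL^p(0,\tau;\rW^{2,q}(\cD))\hra\rC([0,\tau];\rB_{qp}^{2-2/p}(\cD)),\\
\rB_{qp}^{2-2/p}(\cD)\hra\rC^1(\overline{\cD}).
\end{gathered}
\end{equation}
For fixed small $\alpha>0$, let $V$ be the set of all $(u_0,h_0,a_0,\eta_0,\omega_0)\in\rB_{qp}^{2-2/p}(\cD)^4\times\R^3$ with
\begin{gather*}
h_0>\kappa\ \text{ and }\ \alpha<a_0<1-\alpha\ \text{ on }\overline{\cD},\qquad\partial_\nu h_0=\partial_\nu a_0=0\ \text{ on }\partial\cD,\\
u_0=0\ \text{ on }\partial\cO,\qquad u_0=\eta_0+\omega_0x^\perp\ \text{ on }\Gamma.
\end{gather*}

By a \emph{chart}, we mean a map $Z\in\rC^1([0,\tau];\rC^2(\R^2)^2)$ such that each $Z(t,\cdot)$ is a $\rC^2$-diffeomorphism from $\cD(t)$ onto $\cD$, up to the boundary. As in \cite{BBH:24}, a function $\phi$ belongs to
\[
\rW^{1,p}(0,\tau;\rL^q(\cD(\cdot)))\cap\rL^p(0,\tau;\rW^{2,q}(\cD(\cdot)))
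\]
if $t\mapsto\phi(t,\cdot)\circ Z(t,\cdot)^{-1}$ belongs to the corresponding space over $\cD$. By the chain rule, this means that the $\rL^q(\cD(t))$-norms of $\phi$ and of its weak derivatives $\partial_t\phi$, $\nabla\phi$, $\nabla^2\phi$ lie in $\rL^p(0,\tau)$. So the class does not depend on the chart. A \emph{strong solution} on $(0,\tau)$ is a solution of \eqref{eq:system} with $u,h,a$ in this class, $h,a>0$, and $(\eta,\omega)\in\rW^{1,p}(0,\tau;\R^3)$.

\begin{thm}\label{thm:main}
Let $p,q$ satisfy \eqref{eq:pq}, and let $(u_0,h_0,a_0,\eta_0,\omega_0)\in V$, $F\in\rL^p(0,T;\R^2)$ and $N\in\rL^p(0,T)$. Then there are $T'\in(0,T]$ and a chart $Z\in\rC^1([0,T'];\rC^2(\R^2)^2)$ such that \eqref{eq:system} has a strong solution
\[
(u,h,a)\in\rW^{1,p}(0,T';\rL^q(\cD(\cdot))^4)\cap\rL^p(0,T';\rW^{2,q}(\cD(\cdot))^4),\qquad(\eta,\omega)\in\rW^{1,p}(0,T';\R^3).
\]
It is the only strong solution on $(0,T')$, and it satisfies $h>\kappa$, $\alpha<a<1-\alpha$ and $\overline{\cB(t)}\subset\cO$ on $[0,T']$.
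\end{thm}

\begin{rmk}
For $2/p+3/q<1$, this is \cite[Theorem~2.1]{BBH:24}. The regularity of $\Gamma$ and $H$ is left implicit there. The linear theory used in that article is for $\rC^2$-boundaries, and the external force is treated as a function of $(u,h)$ that is unchanged by the transform, as is the case when $\nabla H$ is independent of $x$. Our standing assumptions make both points explicit and allow $\nabla H$ to vary in space.
\end{rmk}

\section{Coordinate transform}\label{sec:transform}

Fix $\chi\in\rC_c^\infty(\cO)$ with $\chi=1$ near $\overline{\cB}$. For $s=(x_c,\theta)\in\R^3$ and $y\in\R^2$, define
\[
\Phi_s(y):=y+\chi(y)\bigl(x_c+Q(\theta)y-y\bigr).
\]
This is the rigid motion $y\mapsto x_c+Q(\theta)y$ near $\overline{\cB}$ and the identity outside the support of $\chi$. Since $\Phi_0=\Id$, there is $r_0>0$ such that $|\nabla\Phi_s-\Itwo|\le1/2$ on $\R^2$, in the operator norm, whenever $|s|\le r_0$. For these $s$, the map $\Phi_s$ differs from the identity by a contraction, so it is a bijection of $\R^2$. By the inverse function theorem, $\Phi_s^{-1}(x)$ is smooth in $(s,x)$. As $\Phi_s$ fixes every point outside $\cO$, it maps $\cO$ onto itself, and hence $\cD$ onto $\cO\setminus(x_c+Q(\theta)\overline{\cB})$.

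We put $b:=(\nabla\Phi_s)^{-1}$ and $\partial_k^s:=b_{mk}\partial_m$, and we denote by $\nabla_s$, $\dv_s$ and $\Delta_s$ the usual operators with $\partial_k^s$ in place of $\partial_k$. The derivative of $\Phi_s(y)$ with respect to $s$ is the matrix $\Lambda=\Lambda(s,y)\in\R^{2\times3}$ given by
\[
\Lambda z=\chi(y)\bigl(\eta+\omega(Q(\theta)y)^\perp\bigr),\qquad z=(\eta,\omega).
\]
Both $b$ and $\Lambda$ are smooth functions of $(s,y)$.

Now let $z\in\rW^{1,p}(0,\tau;\R^3)$, and suppose that the associated position $s\in\rC^1([0,\tau];\R^3)$ satisfies $|s|\le r_0$. Then $Z(t,\cdot):=\Phi_{s(t)}^{-1}$ is a chart. We write $\tilde\phi(t,y):=\phi(t,\Phi_{s(t)}(y))$ and take as new unknown
\begin{equation}\label{eq:subst}
w:=(v,\tih,\ta,s,z),\qquad\text{where}\quad v:=\tu-\partial_t\Phi_{s(t)}=\tu-\Lambda z.
\end{equation}
In terms of $w$, the ice velocity, the stress and the acceleration of the body are expressed by
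\begin{equation}\label{eq:Psi}
\begin{gathered}
\tu=v+\Lambda z,\qquad\tsig:=\sigd(\nabla_s\tu,\tih,\ta),\\
\Psi(t,w):=\diag(m_\cB,m_\cB,J)^{-1}\left(\binom{F(t)}{N(t)}-\int_\Gamma\Lambda^\T\tsig\,Q(\theta)\nu\dd S\right).
\end{gathered}
\end{equation}

\begin{lem}\label{lem:transform}
Let $|s|\le r_0$ on $[0,\tau]$. Then $(u,h,a,\eta,\omega)$ is a strong solution of \eqref{eq:system} on $(0,\tau)$ if and only if the components of $(v,\tih,\ta)$ lie in $\rW^{1,p}(0,\tau;\rL^q(\cD))\cap\rL^p(0,\tau;\rW^{2,q}(\cD))$, $\tih,\ta>0$, and
\begin{equation}\label{eq:transformed}
\left\{
\begin{aligned}
\partial_tv&=\tfrac{1}{\rice\tih}\dv_s\tsig-v\cdot\nabla_s\tu+S_u(\tu,\tih)+\omega^2\chi Q(\theta)y\\
&\qquad-\Lambda\Psi(t,w)-g(\nabla H)(t,\Phi_s)&&\text{in }\cD,\\
\partial_t\tih&=d_h\Delta_s\tih-v\cdot\nabla_s\tih-\tih\dv_s\tu+S_h(\tih,\ta)&&\text{in }\cD,\\
\partial_t\ta&=d_a\Delta_s\ta-v\cdot\nabla_s\ta-\ta\dv_s\tu+S_a(\tih,\ta)&&\text{in }\cD,\\
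v&=0,\qquad\partial_\nu\tih=\partial_\nu\ta=0&&\text{on }\partial\cD,\\
s'&=z,\qquad z'=\Psi(t,w),\\
w(0)&=w_0:=\bigl(u_0-\chi(\eta_0+\omega_0y^\perp),\,h_0,\,a_0,\,0,\,(\eta_0,\omega_0)\bigr).
\end{aligned}
\right.
\end{equation}
\end{lem}

\begin{proof}
The regularity classes correspond because $Z$ is a chart and $\Lambda z\in\rW^{1,p}(0,\tau;\rC^2(\overline{\cD})^2)$.

Near $\Gamma$, the map $\Phi_s$ is a rigid motion. It therefore preserves arc length and normal derivatives, and it carries the normal $\nu$ to $Q(\theta)\nu$. For $y\in\Gamma$ and $x=\Phi_s(y)$, we have $Q(\theta)y=x-x_c$, whence
\[
\Lambda z=\eta+\omega(x-x_c)^\perp\qquad\text{and}\qquad\Lambda^\T\zeta=\bigl(\zeta,(x-x_c)^\perp\cdot\zeta\bigr)\quad\text{for }\zeta\in\R^2.
\]
Near $\partial\cO$, we have $\Phi_s=\Id$ and $\Lambda=0$. Thus the boundary conditions of the two systems are equivalent, and the equations for $\eta$ and $\omega$ become $z'=\Psi(t,w)$. The equations in $\cD$ are obtained from the chain rule, which gives
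\[
(\partial_k\phi)\circ\Phi_s=\partial_k^s\tilde\phi,\qquad(\partial_t\phi+u\cdot\nabla\phi)\circ\Phi_s=\partial_t\tilde\phi+v\cdot\nabla_s\tilde\phi,\qquad\partial_t\tu=\partial_tv+\Lambda z'-\omega^2\chi Q(\theta)y,
\]
upon inserting $z'=\Psi(t,w)$. All steps are reversible.
\end{proof}

\section{Auxiliary results}\label{sec:aux}

Both results of this section are classical, and neither involves sea ice or a moving body.

\subsection{Linear parabolic systems}
We use the following special case of \cite[Theorem~2.3]{DHP:07}, applied on each component of $\cD$; see also \cite[Chapter~6]{PS:16}.

\begin{prop}\label{prop:linear}
Consider one of the following operators on $\cD$:
\begin{enumerate}[(a)]
\item $\mathcal{A}=d\Delta$, $d>0$, with the condition $\partial_\nu\phi=0$ on $\partial\cD$;
\item $\mathcal{A}=\gamma^{kl}\partial_k\partial_l$ with the condition $\phi=0$ on $\partial\cD$, where $\gamma^{kl}\in\rC(\overline{\cD};\R^{2\times2})$, and $\gamma(y,\xi):=\gamma^{kl}(y)\xi_k\xi_l$ is symmetric and positive definite for all $y\in\overline{\cD}$ and $\xi\in\R^2\setminus\{0\}$.
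\end{enumerate}
Let $0<\tau<\infty$ and $f\in\rL^p(0,\tau;\rL^q)$, and let $\phi_0\in\rB_{qp}^{2-2/p}$ satisfy the boundary condition. Then $\partial_t\phi=\mathcal{A}\phi+f$, $\phi(0)=\phi_0$, subject to the boundary condition, has a unique solution in $\rW^{1,p}(0,\tau;\rL^q)\cap\rL^p(0,\tau;\rW^{2,q})$. It depends continuously on $f$.
\end{prop}

The structural hypotheses in \cite{DHP:07} are normal ellipticity, which is evident, and the Lopatinskii-Shapiro condition, which is well known in both cases. We recall the reason in case (b). Let $y\in\partial\cD$, $\xi\perp\nu$, $\operatorname{Re}\lambda\ge0$ and $(\lambda,\xi)\neq0$. The matrix $\lambda+\gamma(y,\xi+\mu\nu)$ is invertible for all real $\mu$. Hence the four-dimensional solution space of $(\lambda+\gamma(y,\xi-\mathrm{i}\nu\partial_r))\psi=0$ is the direct sum of the solutions decaying exponentially as $r\to\infty$ and of those doing so as $r\to-\infty$. Let $\psi$ lie in one summand, with $\psi(0)=0$, and replace it by zero on the half-line where it does not decay. Testing the equation with $\psi$ and using Plancherel's theorem, we get $\int_\R(\lambda+\gamma(y,\xi+\mu\nu))\hat\psi\cdot\overline{\hat\psi}\dd\mu=0$, and the real part shows that $\psi=0$. So $\psi\mapsto\psi(0)\in\mathbb{C}^2$ is injective on both summands and therefore bijective on both, as required.

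\subsection{Local existence for quasilinear equations}
Let $X_1\hra Y\hra X_0$ be Banach spaces, and set
\[
\F_\tau:=\rL^p(0,\tau;X_0),\qquad\E_\tau:=\rW^{1,p}(0,\tau;X_0)\cap\rL^p(0,\tau;X_1).
\]
Suppose that $\E_\tau\hra\rC([0,\tau];Y)$ for each $\tau\in(0,T]$. Given $w_0\in Y$, let $U_r$ be the closed ball in $Y$ with center $w_0$ and radius $r$. We consider
\begin{equation}\label{eq:ACP}
w'=A(w)w+G(t,w),\qquad w(0)=w_0.
\end{equation}

\begin{prop}\label{prop:quasilinear}
Assume that, for some $r_0>0$,
\begin{enumerate}[label=(A\arabic*)]
\item $A\colon U_{r_0}\to\mathcal{L}(X_1,X_0)$ is Lipschitz continuous, with constant $L$;
\item $G(\cdot,w)\in\F_T$ for all $w\in U_{r_0}$, and for almost all $t$, the map $G(t,\cdot)\colon U_{r_0}\to X_0$ is Lipschitz continuous with constant $\varphi(t)$, where $\varphi\in\rL^p(0,T)$;
\item for all $\tau\in(0,T]$ and $f\in\F_\tau$, the problem $w'=A(w_0)w+f$, $w(0)=w_0$, has a unique solution $\cS f\in\E_\tau$, which depends continuously on $f$.
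\end{enumerate}
Then there are $r\in(0,r_0]$, $T'\in(0,T]$ and a solution $w\in\E_{T'}$ of \eqref{eq:ACP} with $\|w(t)-w_0\|_Y<r$ on $[0,T']$. If $\tau\le T'$, then every solution in $\E_\tau$ with values in $U_r$ agrees with $w$ on $[0,\tau]$.
\end{prop}

\begin{proof}
Equip $\E_\tau$ with the equivalent norm $\tnorm{w}_\tau:=\|w\|_{\E_\tau}+\|w\|_{\rC([0,\tau];Y)}$. The affine map $\cS$ satisfies $\tnorm{\cS f_1-\cS f_2}_\tau\le M\|f_1-f_2\|_{\F_\tau}$. Extending the data by zero, we see that the constant $M$ for $\tau=T$ works for all $\tau$. Problem \eqref{eq:ACP} means $w=\cS\cR(w)$, where $\cR(w):=(A(w)-A(w_0))w+G(\cdot,w)$. Note that
\[
\cR(w_1)-\cR(w_2)=(A(w_1)-A(w_2))w_1+(A(w_2)-A(w_0))(w_1-w_2)+G(\cdot,w_1)-G(\cdot,w_2).
\]
So if $w_1,w_2\in\E_\tau$ take values in $U_r$ and $\|w_1\|_{\E_\tau}\le r$, then with $\epsilon:=Lr+\|\varphi\|_{\rL^p(0,\tau)}$ we have
\begin{equation}\label{eq:contraction}
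\|\cR(w_1)-\cR(w_2)\|_{\F_\tau}\le\epsilon\,\tnorm{w_1-w_2}_\tau\qquad\text{and}\qquad\|\cR(w_1)-G(\cdot,w_0)\|_{\F_\tau}\le\epsilon r.
\end{equation}
Let $w_*:=\cS G(\cdot,w_0)$. Choose first $r$ and then $T'$ so small that $M\epsilon\le1/2$ for $\tau\le T'$, and that $\|w_*\|_{\E_{T'}}$ and $\|w_*-w_0\|_{\rC([0,T'];Y)}$ are both less than $r/2$. The set
\[
\{w\in\E_{T'}:\|w\|_{\E_{T'}}\le r,\ \|w-w_0\|_{\rC([0,T'];Y)}\le r\}
\]
is closed and contains $w_*$. On this set, \eqref{eq:contraction} shows that $\cS\cR$ is a contraction and that $\tnorm{\cS\cR(w)-w_*}_{T'}\le r/2$. Hence $\cS\cR$ maps the set into itself, with strict inequalities, and its fixed point $w$ is the desired solution. If $\bar w\in\E_\tau$ is a solution with values in $U_r$, then \eqref{eq:contraction} with $w_1=w$ and $w_2=\bar w$ yields $\tnorm{w-\bar w}_\tau\le\frac12\tnorm{w-\bar w}_\tau$, so $\bar w=w$ on $[0,\tau]$.
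\end{proof}

\section{Proof of the main result}\label{sec:proof}

We write \eqref{eq:transformed} in the form \eqref{eq:ACP}, check (A1)--(A3), and return to the moving domain.

\subsection{Reformulation as a quasilinear Cauchy problem}
Set
\begin{gather*}
X_0:=\rL^q(\cD)^4\times\R^6,\qquad Y:=\rC^1(\overline{\cD})^4\times\R^6,\\
X_1:=\{(v,\tih,\ta,s,z)\in\rW^{2,q}(\cD)^4\times\R^6:v=0\text{ and }\partial_\nu\tih=\partial_\nu\ta=0\text{ on }\partial\cD\},
\end{gather*}
with the sum norms. Then $X_1\hra Y$ since $q>2$, and \eqref{eq:emb} gives $\E_\tau\hra\rC([0,\tau];Y)$ and $w_0\in Y$. We decrease the number $r_0$ from Section~\ref{sec:transform} so that all $w\in U_{r_0}$ satisfy
\begin{equation}\label{eq:bounds}
|s|\le r_0,\qquad\tih>\kappa,\qquad\alpha<\ta<1-\alpha\qquad\text{on }\overline{\cD}.
\end{equation}
For $w\in U_{r_0}$ and $y\in\overline{\cD}$, the vectors
\[
[w](y):=\bigl(y,\,s,\,z,\,(v,\tih,\ta)(y),\,\nabla(v,\tih,\ta)(y)\bigr)\in\R^{20}
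\]
lie in a fixed compact set $\mathcal{C}$, on which $|s|\le r_0$, $\tih\ge\kappa$ and $\ta\ge\alpha$. By a \emph{first order term}, we mean an expression $\psi([w](y))$, where the function $\psi$ is locally Lipschitz continuous near $\mathcal{C}$. Sums and products of such terms are again of first order. Examples are $b$, $\Lambda$, $\tu$, $\nabla_s\tu$, $\tsig$, the sources $S_u$, $S_h$, $S_a$, and
\[
\gamma_{ij}^{kl}:=\frac{1}{\rice\tih}\,\frac{\partial(\sigd)_{ik}}{\partial K_{jl}}(\nabla_s\tu,\tih,\ta).
\]
We have $(\nabla_s\tu)_{jl}=b_{nl}\partial_n(v+\Lambda z)_j$, and $\sigd$, $b$ and $\Lambda$ are smooth. For $w\in U_{r_0}\cap X_1$, the chain rule thus gives
\begin{align*}
\tfrac{1}{\rice\tih}(\dv_s\tsig)_i&=\gamma_{ij}^{kl}b_{mk}b_{nl}\,\partial_m\partial_nv_j+\text{first order terms},\\
\Delta_s\tih&=b_{mk}b_{nk}\,\partial_m\partial_n\tih+\text{first order terms},
\end{align*}
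and likewise for $\ta$. With the matrices $\gamma^{kl}:=(\gamma_{ij}^{kl})_{i,j}$, define
\[
A(w):=\diag\bigl(\gamma^{kl}b_{mk}b_{nl}\partial_m\partial_n,\ d_hb_{mk}b_{nk}\partial_m\partial_n,\ d_ab_{mk}b_{nk}\partial_m\partial_n,\ 0,\ 0\bigr),
\]
and let $G(t,w)$ collect the rest of the right-hand sides of the evolution equations in \eqref{eq:transformed}. That is,
\begin{equation}\label{eq:G}
G(t,w)=\bigl(G_v-\Lambda\Psi(t,w)-g(\nabla H)(t,\Phi_s),\ G_h,\ G_a,\ z,\ \Psi(t,w)\bigr)
\end{equation}
with first order terms $G_v$, $G_h$ and $G_a$. For $w\in\E_\tau$ with values in $U_{r_0}$, the problems \eqref{eq:transformed} and \eqref{eq:ACP} coincide.

\subsection{Maximal regularity of the linear part}

\begin{lem}\label{lem:maxreg}
Condition \textup{(A3)} holds.
\end{lem}

\begin{proof}
At $w=w_0$, we have $s=0$, $b=\Itwo$ and $\tu=u_0$. Hence
\[
A(w_0)=\diag(\gamma^{kl}\partial_k\partial_l,\ d_h\Delta,\ d_a\Delta,\ 0,\ 0),
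\]
with coefficients that are continuous on $\overline{\cD}$. By the definition of $V$, the first three entries of $w_0$ lie in $\rB_{qp}^{2-2/p}$ and satisfy the boundary conditions in $X_1$. The equations for $s$ and $z$ are solved by integration. By Proposition~\ref{prop:linear}, it remains to show that $\gamma(y,\xi)$ is symmetric and positive definite for $\xi\ne0$.

Let $K:=\nabla u_0(y)$ and $\beta:=P(h_0,a_0)/(2\rice h_0\trid(K)^3)>0$, evaluated at $y$. Differentiating $\sigd$, we find for $E,E'\in\R^{2\times2}$ that
\[
\gamma_{ij}^{kl}E'_{ik}E_{jl}=\beta\bigl((\delta+K:\bS K)(E':\bS E)-(E':\bS K)(E:\bS K)\bigr).
\]
This is symmetric in $E$ and $E'$, so $\gamma(y,\xi)$ is symmetric. For $E'=E$, it is at least $\beta\delta\,E:\bS E$ by the Cauchy-Schwarz inequality for the form \eqref{eq:form}. The choice $E_{jl}=\zeta_j\xi_l$ with $\zeta\in\R^2$ gives
\[
\gamma(y,\xi)\zeta\cdot\zeta\ge\beta\delta\bigl(e^{-2}|\zeta|^2|\xi|^2+(\zeta\cdot\xi)^2\bigr).\qedhere
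\]
\end{proof}

\subsection{Lipschitz estimates}

\begin{lem}\label{lem:lipschitz}
Conditions \textup{(A1)} and \textup{(A2)} hold.
\end{lem}

\begin{proof}
A function that is locally Lipschitz continuous near the compact set $\mathcal{C}$ is bounded and Lipschitz continuous on $\mathcal{C}$. Therefore, every first order term satisfies
\begin{equation}\label{eq:pointwise}
\|\psi([w_1])\|_{\rC(\overline{\cD})}\le C\quad\text{and}\quad\|\psi([w_1])-\psi([w_2])\|_{\rC(\overline{\cD})}\le C\|w_1-w_2\|_Y\quad\text{for }w_1,w_2\in U_{r_0}.
\end{equation}
Applied to the coefficients of $A$, this proves (A1). It also takes care of $G_v$, $G_h$ and $G_a$ in \eqref{eq:G}.

Since $\Gamma\subset\overline{\cD}$, the same estimate applies to the first order term $\Lambda^\T\tsig Q(\theta)$ in the boundary integral in \eqref{eq:Psi}. Hence
\[
|\Psi(t,w_1)|\le C(1+|F(t)|+|N(t)|)\qquad\text{and}\qquad|\Psi(t,w_1)-\Psi(t,w_2)|\le C\|w_1-w_2\|_Y.
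\]
Consequently, $w\mapsto\Lambda\Psi(t,w)\in\rL^q(\cD)^2$ is bounded and Lipschitz continuous with constant $C(1+|F(t)|+|N(t)|)$.

It remains to treat $\nabla H$. For $|s|\le r_0$, we have $\Phi_s(\cD)\subset\cO$ and $|\det\nabla\Phi_s|\ge1/4$, so $\|\phi\circ\Phi_s\|_{\rL^q(\cD)}\le C\|\phi\|_{\rL^q(\cO)}$. For $|s_1|,|s_2|\le r_0$ and $\phi\in\rC^1(\overline{\cO})$, it follows that
\[
\|\phi\circ\Phi_{s_1}-\phi\circ\Phi_{s_2}\|_{\rL^q(\cD)}\le C|s_1-s_2|\int_0^1\|(\nabla\phi)\circ\Phi_{s_2+\mu(s_1-s_2)}\|_{\rL^q(\cD)}\dd\mu\le C|s_1-s_2|\,\|\nabla\phi\|_{\rL^q(\cO)}.
\]
By density, the resulting bound holds for all $\phi\in\rW^{1,q}(\cO)$, and in particular for the components of $\nabla H(t,\cdot)$.

Altogether, $G(t,\cdot)$ is bounded and Lipschitz continuous on $U_{r_0}$ with constant
\[
\varphi(t):=C\bigl(1+|F(t)|+|N(t)|+\|\nabla H(t,\cdot)\|_{\rW^{1,q}(\cO)}\bigr),\qquad\varphi\in\rL^p(0,T).
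\]
For fixed $w$, the map $G(\cdot,w)$ is measurable, being a continuous affine function of $(F,N,\nabla H)$. This proves (A2).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
By Lemmas~\ref{lem:maxreg} and~\ref{lem:lipschitz}, Proposition~\ref{prop:quasilinear} provides $r\le r_0$, $T'$ and a solution $w\in\E_{T'}$ of \eqref{eq:transformed} with $\|w(t)-w_0\|_Y<r$ on $[0,T']$. In particular, \eqref{eq:bounds} holds on $[0,T']$. Thus $Z(t,\cdot):=\Phi_{s(t)}^{-1}$ is a chart, and by Lemma~\ref{lem:transform},
\[
(u,h,a)(t,x):=(v+\Lambda z,\tih,\ta)(t,Z(t,x)),\qquad(\eta,\omega):=z
\]
is a strong solution of \eqref{eq:system}. The bounds on $h$ and $a$ follow from \eqref{eq:bounds}, and $\overline{\cB(t)}=\Phi_{s(t)}(\overline{\cB})\subset\cO$.

For uniqueness, consider any strong solution on $(0,T')$ with the same data, and let $\bar s$ be its position. Let $t_*\in[0,T']$ be the largest time up to which the two solutions agree, and suppose that $t_*<T'$. On $[0,t_*]$, we have $|\bar s|=|s|<r$. By continuity, $|\bar s|\le r_0$ on $[0,\tau]$ for some $\tau\in(t_*,T']$. Lemma~\ref{lem:transform} turns the second solution into a solution $\bar w\in\E_\tau\hra\rC([0,\tau];Y)$ of \eqref{eq:transformed}. It equals $w$ on $[0,t_*]$, so it takes values in $U_r$ once $\tau>t_*$ is close enough to $t_*$. Proposition~\ref{prop:quasilinear} now gives $\bar w=w$ on $[0,\tau]$. By \eqref{eq:subst}, the two solutions of \eqref{eq:system} agree on $[0,\tau]$, contrary to the choice of $t_*$. Hence $t_*=T'$. \qed

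\end{document}
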